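\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb,dsfont}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\1}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dGamma}{\mathrm{d}\Gamma}

\title[Collective excitations: short proofs]{Short proofs of the Nam--Seiringer theorems on collective excitations of Bose gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
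Nam and Seiringer compared the Hamiltonian of $N$ bosons in the mean-field regime with the Bogoliubov Hamiltonian of an arbitrary stationary Hartree state. They also determined the low-energy spectrum when there are finitely many non-degenerate Hartree minimizers. We give short proofs of their four theorems, under the same hypotheses and with the same error bounds. The operator bound is reduced to one application of the Cauchy--Schwarz inequality. The passage between the two spectra rests, in both directions, on one localization lemma. The case of several minimizers follows from a sharp cut-off and compactness, with no splitting of the energy and no induction over the eigenvalues.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $\Omega\subseteq\R^d$ be open and let $\gH=L^2(\Omega)$. The mean-field Hamiltonian of $N\ge2$ bosons is the operator
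\[
H_N=\sum_{i=1}^N T_i+\frac1{N-1}\sum_{1\le i<j\le N}w(x_i-x_j)
\]
on $\gH^N=\bigotimes_{\rm sym}^N\gH$. Throughout, $T\ge1$ is self-adjoint on $\gH$, and $w:\R^d\to\R$ is an even measurable function with
\begin{equation}\label{eq:w}
w(x_1-x_2)^2\le C_0(T_1+T_2)\quad\text{on }\gH^2 .
\end{equation}
By the Kato--Rellich theorem, $H_N$ is self-adjoint on $D(\sum_iT_i)$. A product state $u^{\otimes N}$ with $\|u\|=1$ has energy $N\E_{\rm H}(u)$, where
\[
\E_{\rm H}(u)=\langle u,Tu\rangle+\frac12\iint|u(x)|^2w(x-y)|u(y)|^2\,\dd x\,\dd y
\]
is the Hartree functional. We write $e_{\rm H}$ for its infimum on the unit sphere.

Bogoliubov's theory \cite{Bog} describes the fluctuations around such a state by a quadratic Hamiltonian. For a unique non-degenerate minimizer, this description was proved correct in \cite{Sei,GS,LNSS,DN}. Nam and Seiringer \cite{NS} went further in four theorems. The first is an operator bound valid at every critical point of $\E_{\rm H}$. The next two transfer spectral information from the quadratic Hamiltonian to $H_N$ and back. The fourth identifies the low-energy spectrum in the presence of several minimizers.

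In this paper we prove all four theorems by simpler arguments.

\begin{itemize}
\item The operator bound is proved in \cite{NS} by squaring six remainder terms and estimating the resulting double sums case by case. We test the remainder against a second vector instead. By symmetry only two particles then matter, and one inequality covers all cubic and quartic terms.
\item The two transfer theorems have separate proofs in \cite{NS}, and one of them needs a commutator estimate for $H_N$. We derive both from one lemma, in which only the quadratic Hamiltonian is commuted with the cut-off.
\item For several minimizers, \cite{NS} splits the energy among the condensates by means of high powers of occupation numbers. This is followed by an IMS localization and an induction over the eigenvalues. We cut an eigenvector sharply at a well-chosen number of excitations and show that the remaining part has bounded kinetic energy. Compactness then gives all eigenvalues and eigenvectors at once.
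\end{itemize}

Several ingredients are taken from earlier work. The excitation map is due to Lewin, Nam, Serfaty and Solovej \cite{LNSS}. Subtracting the mean field from $w$ and counting particles with projections is the method of \cite{Pic,MPP}. The resulting form of the excitation Hamiltonian appears in the work of Bo{\ss}mann, Petrat and Seiringer \cite{BPS}. The use of a Lipschitz cut-off in the transfer theorems follows \cite{NS}. Mitrouskas and Pickl \cite{MP} test the eigenvalue equation against single sectors and sharp truncations in order to prove decay estimates for a unique condensate. Choosing the cut by averaging is in the spirit of the localization of large matrices of Lieb and Solovej \cite{LS}. The condensation argument is that of \cite{LNR}, and the final compactness scheme is classical in spectral approximation \cite{Stu}.

Apart from textbook operator theory, the only result we use without proof is the quantum de Finetti theorem. It enters only in the last section, for the same purpose as in \cite{NS}.

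\section{Main results}

Inner products are linear in the second argument. Let $u_0\in D(T^{1/2})$ be a normalized solution of the Hartree equation
\begin{equation}\label{eq:hartree}
hu_0=0,\qquad h:=T+V-\mu_0,\qquad V:=|u_0|^2*w,\qquad \mu_0\in\R .
\end{equation}
Until Section \ref{sec:multi}, constants $C$ depend only on $C_0$ and $\langle u_0,Tu_0\rangle$.

Put $P=|u_0\rangle\langle u_0|$, $Q=1-P$ and $\gH_+=Q\gH$. On the Fock space $\F_+=\bigoplus_{n\ge0}\gH_+^n$ we use the creation and annihilation operators $a^\dagger(\cdot)$ and $a(\cdot)$, the second quantization $\dGamma(B)=\sum_iB_i$, and
\[
\N_+=\dGamma(Q),\qquad \bT=\dGamma(QTQ)\ge\N_+,\qquad \|\Phi\|_\bT^2=\langle\Phi,(\bT+1)\Phi\rangle .
\]
The component of $\Phi$ in the sector $\gH_+^n$ is written $\phi_n$. We denote by $\1^{\le M}$ the projection onto $\F_+^{\le M}=\bigoplus_{n\le M}\gH_+^n$, and by $\D$ the set of vectors in $D(\bT)$ with finitely many non-zero components.

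Complete $u_0$ to an orthonormal basis $\{u_m\}_{m\ge0}$ of $\gH$ and let $a_m=a(u_m)$. The excitation map of \cite{LNSS} is the unitary $U_N:\gH^N\to\F_+^{\le N}$ defined by
\[
U_N^\dagger\phi_n=\frac{(a_0^\dagger)^{N-n}}{\sqrt{(N-n)!}}\,\phi_n,\qquad 0\le n\le N .
\]
For $m,n\ge1$, conjugation by $U_N$ leaves $a_m^\dagger a_n$ unchanged, and
\begin{equation}\label{eq:rules}
U_Na_0^\dagger a_0U_N^\dagger=N-\N_+,\qquad U_Na_m^\dagger a_0U_N^\dagger=a_m^\dagger\sqrt{N-\N_+}.
\end{equation}
Thus $\N_+$ and $\bT$ have the same meaning on $\gH^N$ and on $\F_+^{\le N}$.

Let $K_2(x,y)=u_0(x)w(x-y)u_0(y)$. Let $k_1$ be the operator with kernel $u_0(x)w(x-y)\overline{u_0(y)}$, and let $K_1=Qk_1Q$. The Bogoliubov Hamiltonian is
\[
\bH=\dGamma(h+K_1)+\bK+\bK^\dagger,\qquad \bK=\frac12\sum_{m,n\ge1}\langle u_m\otimes u_n,K_2\rangle\,a_m^\dagger a_n^\dagger .
\]
It is essentially self-adjoint on $\D$ (Lemma \ref{lem:esa} below), and we keep the symbol $\bH$ for its closure. On $\F_+^{\le N}$ we set
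\[
\bH_N=U_NH_NU_N^\dagger-N\E_{\rm H}(u_0),\qquad R=\bH_N-\1^{\le N}\bH\1^{\le N}.
\]
The following statements are Theorems 1--4 of \cite{NS}.

\begin{theorem}[Operator bound]\label{thm:1}
Under \eqref{eq:w} and \eqref{eq:hartree}, the operators $\bH_N$ and $\1^{\le N}\bH\1^{\le N}$ on $\F_+^{\le N}$ are self-adjoint with the common domain $D(\bT)\cap\F_+^{\le N}$, and
\[
R^2\le\frac CN\big(\bT\N_+^2+1\big).
\]
\end{theorem}

\begin{theorem}[From $\bH$ to $H_N$]\label{thm:2}
Under \eqref{eq:w} and \eqref{eq:hartree}, let $\Phi_1,\dots,\Phi_m$ be orthonormal eigenvectors of $\bH$ with a common eigenvalue $\lambda$, and put
\[
\delta=m\max\Big\{1,\lambda,\max_{j}\langle\Phi_j,\N_+\Phi_j\rangle\Big\}.
\]
If $N\ge3\delta$, then for some
\[
0<\eps\le C\max\{\delta^{1/2}N^{-1/6},\delta^{3/2}N^{-1/2}\}
\]
the operator $H_N-N\E_{\rm H}(u_0)$ has in $(\lambda-\eps,\lambda+\eps)$ either essential spectrum or at least $m$ eigenvalues, counted with multiplicity.
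\end{theorem}

\begin{theorem}[From $H_N$ to $\bH$]\label{thm:3}
Under \eqref{eq:w} and \eqref{eq:hartree}, let $\Psi_N$ be normalized eigenvectors of $H_N-N\E_{\rm H}(u_0)$ with eigenvalues $\lambda_N$, and suppose that
\[
\langle\Psi_N,\N_+\Psi_N\rangle+|\lambda_N|=o(N^{1/3}).
\]
For large $N$ there are normalized vectors $\Phi_N'\in\F_+^{\le N^{1/3}}$ with
\[
\|(\bH-\lambda_N)\Phi_N'\|^2\le CN^{-1/3}\langle\Psi_N,(\N_++1)\Psi_N\rangle .
\]
The right side tends to zero. Hence, if $\lambda_N\to\lambda$, then $\lambda\in\sigma(\bH)$.
\end{theorem}

\begin{remark}
In \cite{NS}, the eigenvalue equation in Theorem \ref{thm:2} is imposed sector by sector. By Lemma \ref{lem:esa} this is the same hypothesis. The bound in Theorem \ref{thm:3} is stated in \cite{NS} with an additional term $C\lambda_N^2N^{-2/3}$, which turns out to be unnecessary.
\end{remark}

The solution $u_0$ is \emph{non-degenerate} if, for some $\eta>0$,
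\begin{equation}\label{eq:nd}
\langle v,(h+K_1)v\rangle+{\rm Re}\,\langle v\otimes v,K_2\rangle\ge\eta\|v\|^2\quad\text{for all }v\in\gH_+\cap D(T^{1/2}).
\end{equation}
Every minimizer $f_j$ of $\E_{\rm H}$ solves \eqref{eq:hartree}. The objects built from $u_0=f_j$ carry an index $j$, as in $\F_{+j}$, $U_{N,j}$ and $\bH_j$.

\begin{theorem}[Several condensates]\label{thm:4}
Assume \eqref{eq:w} and let $T$ have compact resolvent. Suppose that, up to phases, the minimizers of $\E_{\rm H}$ are $f_1,\dots,f_J$, and that each is non-degenerate. Let $\mu_1(H_N)\le\mu_2(H_N)\le\dots$ and $\mu_1\le\mu_2\le\dots$ be the eigenvalues of $H_N$ and of $\bigoplus_{j=1}^J\bH_j$, repeated according to multiplicity. Then, for each $\ell\ge1$,
\[
\lim_{N\to\infty}\big(\mu_\ell(H_N)-Ne_{\rm H}\big)=\mu_\ell .
\]
Furthermore, let $\Psi_{N,\ell}$ be normalized eigenvectors for $\mu_\ell(H_N)$, and let $\{\Phi_{j,m}\}_{m=1}^{r_j}$, with $r_j\ge0$, be an orthonormal basis of $\ker(\bH_j-\mu_\ell)$. There are $\theta_{j,m}\in\mathbb C$ with $\sum_{j,m}|\theta_{j,m}|^2=1$ such that, along a subsequence,
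\[
\Big\|\Psi_{N,\ell}-\sum_{j=1}^J\sum_{m=1}^{r_j}\theta_{j,m}U_{N,j}^\dagger\1^{\le N}\Phi_{j,m}\Big\|\to0 .
\]
\end{theorem}

Sections \ref{sec:op}--\ref{sec:multi} contain the proofs, in this order.

\section{Proof of Theorem \ref{thm:1}: The operator bound}\label{sec:op}

We begin with the quadratic Hamiltonian. By \eqref{eq:w}, $\|k_1\|\le\|K_2\|\le C$. The identity
\[
\big((V+k_1)v\big)(x)=\int\overline{u_0(y)}\,w(x-y)\big[v(x)u_0(y)+u_0(x)v(y)\big]\dd y
\]
and \eqref{eq:w} give $\|Vv\|\le C\|T^{1/2}v\|$. Hence $|\mu_0|\le C$ and $u_0\in D(T)$, so that $T-QTQ$ is bounded. On $\gH_+$ we have
\begin{equation}\label{eq:X}
h+K_1=QTQ+X,\qquad\|Xv\|\le C\|T^{1/2}v\| .
\end{equation}
For $\phi\in\gH_+^n$, the vector $\bK\phi$ is $\frac12\sqrt{(n+1)(n+2)}$ times the symmetrization of $(Q^{\otimes2}K_2)\otimes\phi$. Therefore
\begin{equation}\label{eq:K}
\|\bK\phi\|+\|\bK^\dagger\phi\|\le C(n+1)\|\phi\|\le C\sqrt{n+1}\,\|\phi\|_\bT .
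\end{equation}
By symmetry of $\phi$, also $\|\dGamma(X)\phi\|\le n\|X_1\phi\|\le C\sqrt n\,\|\phi\|_\bT$.

The operators $\bH$, $\bH_N$ and $R$ change the number of excitations by at most two. Any operator $A$ with this property satisfies
\begin{equation}\label{eq:band}
\|A\Phi\|^2\le5\sum_n\|A\phi_n\|^2 ,
\end{equation}
so it is enough to estimate it on one sector at a time.

\begin{lemma}[Sector bounds]\label{lem:sector}
Let $\phi\in\gH_+^n\cap D(\bT)$, with $n\le N$ whenever $R$ or $\bH_N$ is involved. Then
\begin{align}
\|R\phi\|&\le C\,\frac{n+1}{\sqrt N}\,\|\phi\|_\bT,\label{eq:R}\\
\|(A-\bT)\phi\|&\le C\sqrt{n+1}\,\|\phi\|_\bT\qquad\text{for }A\in\{\bH,\bH_N\}.\label{eq:A}
\end{align}
\end{lemma}

\begin{proof}
We have just proved \eqref{eq:A} for $\bH$. For $\bH_N$ it then follows from \eqref{eq:R}, to which we turn. We identify $\gH^N$ with $\F_+^{\le N}$ through $U_N$. Define
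\[
W(x,y)=w(x-y)-V(x)-V(y)+\langle u_0,Vu_0\rangle .
\]
Then $W^2\le C(T_1+T_2)$ on $\gH^2$, and $\bH_N=\dGamma(h)+\frac1{N-1}\sum_{i<j}W_{ij}$. We insert on both sides of $W$ the projections
\[
\Pi_0=P_1P_2,\qquad\Pi_1=P_1Q_2+Q_1P_2,\qquad\Pi_2=Q_1Q_2
\]
and obtain
\[
\bH_N=\dGamma(h)+\sum_{k,l=0}^2S^{kl},\qquad S^{kl}=\frac1{N-1}\sum_{i<j}(\Pi_kW\Pi_l)_{ij}.
\]

\smallskip\noindent\textbf{Terms with $k+l\le2$.}
Since $\int W(x,y)|u_0(y)|^2\dd y=0$, we have $P_1WP_1=P_2WP_2=0$. Thus $S^{00}=S^{01}=S^{10}=0$, and
\[
\Pi_1W\Pi_1=Q_1P_2wP_1Q_2+P_1Q_2wQ_1P_2,\qquad\Pi_2W\Pi_0=\Pi_2w\Pi_0 .
\]
In second quantization this reads $(N-1)S^{11}=\dGamma(K_1)a_0^\dagger a_0$ and $(N-1)S^{20}=\bK a_0a_0$. By \eqref{eq:rules},
\[
S^{11}=\dGamma(K_1)\frac{N-\N_+}{N-1},\qquad S^{20}=(S^{02})^\dagger=\bK\,\frac{\sqrt{(N-\N_+)(N-\N_+-1)}}{N-1}.
\]
On $\gH_+^n$, both fractions differ from $1$ by at most $(n+1)/(N-1)$. Replacing them by $1$ gives the corresponding terms of $\1^{\le N}\bH\1^{\le N}$. By \eqref{eq:K} and $\|K_1\|\le C$, the contribution to $\|R\phi\|$ is at most $CN^{-1}(n+1)^2\|\phi\|$. This is bounded by the right side of \eqref{eq:R}.

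\smallskip\noindent\textbf{Terms with $k+l\ge3$.}
Here $k,l\ge1$, so we may assume $n\ge1$. We regard $\phi$ as an $N$-particle function. If $B=QBQ$ is a one-body operator, then $B_1\sum_{j\ge2}Q_j=B_1(\N_+-1)$, and symmetry gives
\begin{equation}\label{eq:count}
\langle\phi,B_1\phi\rangle=\frac{\langle\phi,\dGamma(B)\phi\rangle}{N},\qquad
\langle\phi,B_1Q_2\phi\rangle=\frac{n-1}{N-1}\,\langle\phi,B_1\phi\rangle .
\end{equation}
The vector $S^{kl}\phi$ has $n+k-l\le2n$ excitations. Let $\psi\in\gH^N$ be any unit vector in that sector. We apply \eqref{eq:count} to $\psi$ with $B=Q$, and to $\phi$ with $B=QTQ$. Since $\Pi_1(T_1+T_2)\Pi_1\le C\big((QTQ)_1+(QTQ)_2\big)$, this yields
\[
\|\Pi_k\psi\|^2\le C\Big(\frac nN\Big)^k,\qquad
\|W\Pi_l\phi\|^2\le\frac CN\Big(\frac nN\Big)^{l-1}\|\phi\|_\bT^2 .
\]
By symmetry and the Cauchy--Schwarz inequality,
\[
|\langle\psi,S^{kl}\phi\rangle|=\frac N2|\langle\Pi_k\psi,W\Pi_l\phi\rangle|
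\le C\sqrt N\Big(\frac nN\Big)^{\frac{k+l-1}2}\|\phi\|_\bT\le\frac{Cn}{\sqrt N}\|\phi\|_\bT .
\]
Taking the supremum over $\psi$ completes the proof of \eqref{eq:R}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
On $\F_+^{\le N}$, both operators differ from $\bT$ by a symmetric $\bT^{1/2}$-bounded operator, by \eqref{eq:band} and \eqref{eq:A}. The Kato--Rellich theorem gives the statement on domains. The inequality follows from \eqref{eq:band}, \eqref{eq:R} and $(\N_++1)^2(\bT+1)\le8(\bT\N_+^2+1)$.
\end{proof}

\section{Proof of Theorem \ref{thm:2}: From Bogoliubov to $N$-body spectrum}

For $M\ge1$ let $\chi_M=\max\{1-\N_+/M,0\}$. This operator commutes with $\dGamma(h+K_1)$. A shift of $\N_+$ by $\pm2$ changes it by at most $2M^{-1}\1^{\le M+2}$. Hence, by \eqref{eq:K},
\begin{equation}\label{eq:comm}
\|[\bH,\chi_M]\Phi\|\le\frac CM\big\|(\N_++1)\1^{\le M+2}\Phi\big\| .
\end{equation}
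A first consequence is the following known fact (see \cite{BD}).

\begin{lemma}[Self-adjointness]\label{lem:esa}
The operator $\bH$ is essentially self-adjoint on $\D$. The domain of its closure consists of those $\Phi\in\F_+$ for which all $\phi_n$ lie in $D(\bT)$ and $\bH\Phi$, computed sector by sector, lies in $\F_+$.
\end{lemma}

\begin{proof}
By \eqref{eq:X}, $\dGamma(h+K_1)$ is self-adjoint on $\gH_+^n\cap D(\bT)$, and $\bK$, $\bK^\dagger$ are bounded on each sector. So the set described is the domain of the adjoint of $\bH|_\D$. Let $\Phi$ belong to it. As $M\to\infty$, the right side of \eqref{eq:comm} tends to zero by dominated convergence. Thus $\chi_M\Phi\in\D$ converges to $\Phi$, and $\bH\chi_M\Phi=\chi_M\bH\Phi+[\bH,\chi_M]\Phi\to\bH\Phi$.
\end{proof}

The next lemma serves for both Theorem \ref{thm:2} and Theorem \ref{thm:3}. We set $R=0$ on the sectors $n>N$.

\begin{lemma}[Localization]\label{lem:loc}
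Let $\Phi$ be an eigenvector of $\bH$ or of $\bH_N$ with eigenvalue $\lambda$, and let $\max\{1,\lambda\}\le M\le N$. Then
\[
\|[\bH,\chi_M]\Phi\|^2+\|R\chi_M\Phi\|^2+\|\chi_MR\Phi\|^2\le C\Big(\frac1M+\frac{M^2}N\Big)\langle\Phi,(\N_++1)\Phi\rangle .
\]
\end{lemma}

\begin{proof}
The first term is controlled by \eqref{eq:comm}. By \eqref{eq:band}, each of the other two is at most $5\sum_{n\le M+2}\|R\phi_n\|^2$. Let $A\in\{\bH,\bH_N\}$ be the operator with $A\Phi=\lambda\Phi$, and put $b_n^2=\sum_{|k-n|\le2}\|\phi_k\|^2$. We test the eigenvalue equation against $\phi_n$ and use \eqref{eq:A}. For $n\le M+2$ this gives
\[
\|\phi_n\|_\bT^2=(\lambda+1)\|\phi_n\|^2-\langle(A-\bT)\phi_n,\Phi\rangle\le2Mb_n^2+C\sqrt M\,\|\phi_n\|_\bT\,b_n .
\]
Hence $\|\phi_n\|_\bT^2\le CMb_n^2$, and \eqref{eq:R} yields $\|R\phi_n\|^2\le CM^2N^{-1}(n+1)b_n^2$. Summing over $n$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
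Take $M=\max\{3\delta,N^{1/3}\}\le N$. Let $\Phi$ be a unit vector in the span $Y$ of $\Phi_1,\dots,\Phi_m$. Then $\langle\Phi,\N_+\Phi\rangle\le\sum_j\langle\Phi_j,\N_+\Phi_j\rangle\le\delta$. Since $\chi_M^2\ge1-2\N_+/M$, we have $\|\chi_M\Phi\|^2\ge1/3$. In particular, $\chi_MY$ has dimension $m$. Moreover,
\[
(\bH_N-\lambda)\chi_M\Phi=\1^{\le N}[\bH,\chi_M]\Phi+R\chi_M\Phi .
\]
By Lemma \ref{lem:loc}, every non-zero $\xi\in\chi_MY$ therefore satisfies
\[
\|(\bH_N-\lambda)\xi\|<\eps\|\xi\|,\qquad\eps^2:=C\delta\max\{N^{-1/3},\delta^2N^{-1}\}.
\]
No such $\xi$ is orthogonal to the spectral subspace of $\bH_N$ for $(\lambda-\eps,\lambda+\eps)$. That subspace thus has dimension at least $m$, which proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:3}: From $N$-body to Bogoliubov spectrum}

\begin{proof}
Let $\Phi=U_N\Psi_N$ and $M=N^{1/3}$. For large $N$ we have $\lambda_N\le M$ and $\|\chi_M\Phi\|^2\ge1-2\langle\Phi,\N_+\Phi\rangle/M\ge1/2$. Since $\chi_M=\chi_M\1^{\le N}$ and $\bH_N\Phi=\lambda_N\Phi$,
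\[
(\bH-\lambda_N)\chi_M\Phi=[\bH,\chi_M]\Phi-\chi_MR\Phi .
\]
Lemma \ref{lem:loc} gives the stated bound for $\Phi_N'=\chi_M\Phi/\|\chi_M\Phi\|$. The last assertion follows from ${\rm dist}(\lambda_N,\sigma(\bH))\le\|(\bH-\lambda_N)\Phi_N'\|$.
\end{proof}

\section{Proof of Theorem \ref{thm:4}: Several condensates}\label{sec:multi}

In this section $T$ has compact resolvent, and constants $c,C>0$ may depend on $T$ and $w$. Since $QTQ\ge1$ has compact resolvent on $\gH_+$, so has $\bT$ on $\F_+$. Thus sets that are bounded in $\|\cdot\|_\bT$ are relatively compact in $\F_+$.

The first two lemmas concern a single non-degenerate minimizer $u_0$. The first is known \cite{BD,LNSS,NNS}, and we include its proof for completeness.

\begin{lemma}[Coercivity]\label{lem:coer}
For $\Phi\in\D$ one has $\langle\Phi,\bH\Phi\rangle\ge c\|\Phi\|_\bT^2-C\|\Phi\|^2$. In particular, $\bH$ is bounded from below and has compact resolvent.
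\end{lemma}

\begin{proof}
By \eqref{eq:X}, the left side of \eqref{eq:nd} is at least $\frac12\langle v,Tv\rangle-C\|v\|^2$. A convex combination with \eqref{eq:nd} bounds it below by $2c\langle v,Tv\rangle$ for some $0<c<1/2$. The operator $B=h+K_1-c\,QTQ$ on $\gH_+$ is self-adjoint with compact resolvent. Varying the phase of $v$, we find $\langle v,Bv\rangle\ge|\langle v\otimes v,K_2\rangle|+c\|v\|^2$. As $K_2$ is symmetric, polarization gives
\[
2|\langle u\otimes v,K_2\rangle|\le\langle u,Bu\rangle+\langle v,Bv\rangle .
\]
Let $\{e_m\}$ be an orthonormal eigenbasis of $B$, with eigenvalues $\beta_m\ge c$, and write $Q^{\otimes2}K_2=\sum_me_m\otimes g_m$. Taking for $u$ the partial sums of $\sum_m\beta_m^{-1}\langle v,g_m\rangle e_m$, we obtain $\sum_m\beta_m^{-1}|g_m\rangle\langle g_m|\le B$. Consequently,
\begin{align*}
2|\langle\Phi,\bK\Phi\rangle|&\le\sum_m\|a(e_m)\Phi\|\,\|a^\dagger(g_m)\Phi\|\\
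&\le\frac12\sum_m\Big(\beta_m\|a(e_m)\Phi\|^2+\frac{\|a(g_m)\Phi\|^2+\|g_m\|^2\|\Phi\|^2}{\beta_m}\Big)\\
&\le\langle\Phi,\dGamma(B)\Phi\rangle+\frac{\|K_2\|^2}{2c}\|\Phi\|^2 .
\end{align*}
Since $\bH=c\,\bT+\dGamma(B)+\bK+\bK^\dagger$, the lemma follows.
\end{proof}

The second lemma is the main step. It assumes nothing about condensation or about the size of the eigenvalue.

\begin{lemma}[Sharp cut-off]\label{lem:cut}
There is $\eps\in(0,1/2)$ with the following property. If $N\ge1/\eps$ and $\Phi$ is a normalized eigenvector of $\bH_N$ with eigenvalue $\lambda$, then for some integer $M>\eps N-1$ the vector $\xi=\1^{\le M}\Phi$ satisfies
\begin{equation}\label{eq:cut}
c\|\xi\|_\bT^2\le(\lambda+C)\|\xi\|^2+C .
\end{equation}
\end{lemma}

\begin{proof}
Let $L=\lfloor\eps N\rfloor$. The sum of $\|\phi_{M+1}\|^2+\|\phi_{M+2}\|^2$ over $L\le M<2L$ is at most $2$. We choose $M$ in this range so that the summand is at most $2/L$. Testing the eigenvalue equation against $\xi$ and using \eqref{eq:band} and \eqref{eq:A}, we get
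\begin{align*}
\langle\xi,(\bH_N-\lambda)\xi\rangle&=-\langle(\bH_N-\bT)\xi,\phi_{M+1}+\phi_{M+2}\rangle\\
&\le C\sqrt{M+1}\,\|\xi\|_\bT\sqrt{2/L}\le C\|\xi\|_\bT .
\end{align*}
On the other hand, $\sqrt{n+1}\,\|\phi_k\|\le\sqrt3\,\|\phi_k\|_\bT$ when $|k-n|\le2$. So \eqref{eq:R} and $M+1\le2\eps N$ imply
\[
|\langle\xi,R\xi\rangle|\le\sum_{\substack{k,n\le M\\|k-n|\le2}}\|\phi_k\|\,\|R\phi_n\|\le C\sqrt\eps\,\|\xi\|_\bT^2 .
\]
Together with Lemma \ref{lem:coer}, these bounds give
\[
(c-C\sqrt\eps)\|\xi\|_\bT^2\le(\lambda+C)\|\xi\|^2+C\|\xi\|_\bT .
\]
We fix $\eps$ small and absorb the last term by Young's inequality.
\end{proof}

We shall use the quantum de Finetti theorem \cite{Sto,HM} in the form stated in \cite[Theorem 2.1]{LNR}. \emph{Let $\gamma^{(k)}\ge0$, $k\ge1$, be operators of trace one on $\gH^k$ such that $\Tr_{k+1}\gamma^{(k+1)}=\gamma^{(k)}$. Then there is a Borel probability measure $\rho$ on the unit sphere of $\gH$ with $\gamma^{(k)}=\int|u^{\otimes k}\rangle\langle u^{\otimes k}|\,\dd\rho(u)$ for all $k$.}

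\begin{proof}[Proof of Theorem \ref{thm:4}]
The operator $\bG=\bigoplus_j\bH_j$ on $\bigoplus_j\F_{+j}$ is bounded from below, has compact resolvent, and has the core $\D'=\bigoplus_j\D_j$. We compare it with $G_N=H_N-Ne_{\rm H}$ by means of the map
\[
I_N(\Phi_1,\dots,\Phi_J)=\sum_{j=1}^JU_{N,j}^\dagger\1^{\le N}\Phi_j\in\gH^N .
\]
Let $P_j^{(k)}$ be the projection on $L^2(\Omega^N)$ that acts as $|f_j\rangle\langle f_j|$ in each of the first $k$ variables. The sum of the analogous projections over all sets of $k$ variables is $\binom{N-\N_{+j}}k$. By symmetry,
\begin{equation}\label{eq:Pk}
\|P_j^{(k)}\Psi\|^2=\sum_{n=0}^N\binom{N-n}k\binom Nk^{-1}\big\|(U_{N,j}\Psi)_n\big\|^2,\qquad\Psi\in\gH^N .
\end{equation}
The weight in this sum is at most $(1-n/N)^k$, and it tends to $1$ as $N\to\infty$ with $n$ and $k$ fixed.

\medskip\noindent\textbf{Step 1} (Upper bound).
Fix $\Phi=(\Phi_1,\dots,\Phi_J)$ and let $\psi_j=U_{N,j}^\dagger\1^{\le N}\Phi_j$. By \eqref{eq:Pk} and dominated convergence, $\|\psi_j-P_j^{(k)}\psi_j\|\to0$ for each $k$. Since $\|P_i^{(k)}P_j^{(k)}\|=|\langle f_i,f_j\rangle|^k$,
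\[
\limsup_{N\to\infty}|\langle\psi_i,\psi_j\rangle|\le|\langle f_i,f_j\rangle|^k\|\Phi\|^2 .
\]
For $i\ne j$ the right side tends to zero as $k\to\infty$. Thus $\|I_N\Phi\|\to\|\Phi\|$, and by polarization
\begin{equation}\label{eq:iso}
\langle I_N\Phi,I_N\Xi\rangle\to\langle\Phi,\Xi\rangle\qquad\text{for all }\Phi,\Xi .
\end{equation}
Theorem \ref{thm:1}, applied to each $f_j$, gives
\begin{equation}\label{eq:inter}
\|G_NI_N\Xi-I_N\bG\Xi\|\to0\qquad\text{for all }\Xi\in\D' .
\end{equation}
We use the trial spaces $I_NY$, where $Y\subset\D'$ has dimension $\ell$, in the min-max principle. As $\D'$ is a core, \eqref{eq:iso} and \eqref{eq:inter} imply
\begin{equation}\label{eq:upper}
\limsup_{N\to\infty}\mu_\ell(G_N)\le\mu_\ell .
\end{equation}

\medskip\noindent\textbf{Step 2} (Condensation).
In this step and the next, $\Psi_N$ is any sequence of normalized eigenvectors of $G_N$ whose eigenvalues $\lambda_N$ are bounded from above. We pass to subsequences without changing notation.

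The reduced density matrices $\gamma_N^{(k)}$ of $\Psi_N$, normalized to trace one, satisfy $\frac12\Tr(H_2\gamma_N^{(2)})=e_{\rm H}+\lambda_N/N$. By \eqref{eq:w}, $H_2\ge\frac12(T_1+T_2)-C$, so $\Tr(T\gamma_N^{(1)})$ is bounded. Since $T$ has compact resolvent, we may assume that every $\gamma_N^{(k)}$ converges in trace norm. The limits are consistent under partial traces; let $\rho$ be their de Finetti measure. Fatou's lemma gives $\int\E_{\rm H}\,\dd\rho\le e_{\rm H}$, so $\rho$ is carried by the minimizers. The masses $\rho_j=\rho(\{e^{i\theta}f_j:\theta\in\R\})$ therefore add up to $1$, and
\begin{equation}\label{eq:mass}
\lim_{N\to\infty}\|P_j^{(k)}\Psi_N\|^2=\int|\langle f_j,u\rangle|^{2k}\,\dd\rho(u)\ge\rho_j\qquad\text{for all }k .
\end{equation}

\medskip\noindent\textbf{Step 3} (Compactness).
We claim that there is a normalized eigenvector $\Phi$ of $\bG$, with eigenvalue $\lambda$, such that along a subsequence
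\begin{equation}\label{eq:claim}
\lambda_N\to\lambda\qquad\text{and}\qquad\|\Psi_N-I_N\Phi\|\to0 .
\end{equation}
Let $\xi_{N,j}$ be the truncation of $U_{N,j}\Psi_N$ provided by Lemma \ref{lem:cut}, and let $\eps_j$ be the constant in that lemma. All discarded sectors have $n>\eps_jN$, so \eqref{eq:Pk} gives
\[
\|P_j^{(k)}\Psi_N\|^2\le\|\xi_{N,j}\|^2+(1-\eps_j)^k .
\]
By \eqref{eq:mass} and the arbitrariness of $k$, $\liminf_N\|\xi_{N,j}\|^2\ge\rho_j$.

The estimate \eqref{eq:cut} now has two consequences. Applied to an index $j$ with $\rho_j>0$, it shows that $\lambda_N$ is bounded from below. Applied to each $j$, it shows that $\|\xi_{N,j}\|_{\bT_j}$ is bounded. We may thus assume that $\lambda_N\to\lambda$ and that $\xi_{N,j}\to\Phi_j$ in norm. The vector $\Phi=(\Phi_1,\dots,\Phi_J)$ satisfies $\|\Phi\|^2\ge\sum_j\rho_j=1$.

The truncation levels tend to infinity, so $\langle U_{N,j}\Psi_N-\xi_{N,j},\Phi_j\rangle\to0$. Hence $\langle\Psi_N,I_N\Phi\rangle\to\|\Phi\|^2$, and by \eqref{eq:iso}
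\[
\|\Psi_N-I_N\Phi\|^2\to1-\|\Phi\|^2\le0 .
\]
This forces $\|\Phi\|=1$ and proves \eqref{eq:claim}. For $\Xi\in\D'$, \eqref{eq:iso} and \eqref{eq:inter} then give
\[
0=\langle\Psi_N,(G_N-\lambda_N)I_N\Xi\rangle\to\langle\Phi,(\bG-\lambda)\Xi\rangle .
\]
Since $\D'$ is a core, $\bG\Phi=\lambda\Phi$, as claimed.

\medskip\noindent\textbf{Step 4} (Conclusion).
Choose a subsequence along which $\mu_\ell(G_N)$ tends to its limit inferior. By \eqref{eq:upper}, Step 3 applies to orthonormal eigenvectors for $\mu_1(G_N),\dots,\mu_\ell(G_N)$. It produces $\ell$ eigenvectors of $\bG$, which are orthonormal by \eqref{eq:iso}. Their eigenvalues are at most $\liminf_N\mu_\ell(G_N)$. Hence $\mu_\ell\le\liminf_N\mu_\ell(G_N)$, and with \eqref{eq:upper} we obtain $\mu_\ell(G_N)\to\mu_\ell$.

Finally, Step 3 applied to $\Psi_{N,\ell}$ gives a subsequence with $\|\Psi_{N,\ell}-I_N\Phi\|\to0$, where $\Phi$ is a unit vector in $\ker(\bG-\mu_\ell)=\bigoplus_j\ker(\bH_j-\mu_\ell)$. The numbers $\theta_{j,m}$ are the coefficients of $\Phi$ in the basis $\{\Phi_{j,m}\}$.
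\end{proof}

\end{document}
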